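\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\title{Delta-Epsilon-Common Knowledge and Agreement:\\ A Short Proof with Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pawlowitsch, Schrott, and Toneian~\cite{PST26} introduced $(\delta,\epsilon)$-common knowledge of a random variable and proved that it limits the mean squared disagreement of two individuals. Their proof uses a metric on $\sigma$-algebras and an inequality of Rogge. We derive the theorem, on arbitrary probability spaces, by integrating one pointwise inequality. The argument needs only the elementary properties of conditional expectation. It also lowers the constants in the bound from $64$ and $4$ to $8$ and $2$, and neither can be lowered further.
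\end{abstract}

\section{Introduction}

By Aumann's~\cite{Au76} Agreement Theorem, two individuals who share a prior must hold the same posterior of an event as soon as their posteriors are \emph{common knowledge}. Nielsen~\cite{Ni84} carries this conclusion over to \emph{random variables} on general probability spaces. Monderer and Samet~\cite{MoSa89} weaken the hypothesis to \emph{common $p$-belief} and find that the posteriors then differ by at most $2(1-p)$, a bound that Neeman~\cite{Ne96} sharpens to $1-p$ (see Morris~\cite{Mo99} for related notions, and Kajii and Morris~\cite{KaMo97} for common $p$-belief with uncountably many signals).

Pawlowitsch, Schrott, and Toneian~\cite{PST26} obtain a quantitative form of Nielsen's result. Their main theorem~\cite[Theorem~4.21]{PST26} concerns a bounded random variable $X$ and two individuals with information $\G_1$ and $\G_2$. If the posteriors of $X$ that the individuals form \emph{on the assumption that an event $B$ occurs} are $(\delta,\epsilon)$-common knowledge on $B$, then
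\begin{equation}\label{eq:original}
\E\big[(\E[X|\G_1]-\E[X|\G_2])^2\,\big|\,B\big]\le 64\,\delta\,\|X\|_\infty^2+4\sqrt{\epsilon}\,\|X\|_\infty .
\end{equation}
Most of the work in their proof, the only earlier one we know of, lies in passing from the posteriors that assume $B$ to the actual ones. To do so, they adjoin $B$ to each $\sigma$-algebra, estimate how far this moves the $\sigma$-algebra in a Hausdorff-type metric, and apply Rogge's~\cite{Ro74} uniform inequality for conditional expectations.

The present article replaces these steps by an observation made state by state. An actual posterior is a \emph{mixture} of the posterior that assumes $B$ and a bounded remainder, and the weight of the remainder is the probability that the individual assigns to the complement of $B$. This leads to the following results:

\begin{itemize}
\item[(1)] A short, self-contained proof of~\eqref{eq:original}, under the same hypotheses and with the smaller bound $8\delta\|X\|_\infty^2+2\sqrt{\epsilon}\,\|X\|_\infty$ (Theorem~\ref{theo:main}).
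\item[(2)] Finite examples showing that both new constants are optimal (Examples~\ref{ex:delta} and~\ref{ex:epsilon}).
\end{itemize}

Section~2 fixes the notation, and Section~3 contains the proof, a comparison with earlier arguments, and the examples. Section~4 is a supplement that shortens the proof of the companion theorem of~\cite{PST26} on $(\delta,\epsilon)$-common knowledge of an \emph{event}.

\section{Preliminaries: posteriors ``on'' an event}

\subsection{Setting and notation}

Throughout, $(\Omega,\F,\P)$ is an arbitrary probability space, and the information of individual $i\in\{1,2\}$ is a $\sigma$-algebra $\G_i\subseteq\F$. The letter $j$ always denotes the individual other than $i$. For an event $B$ with $\P(B)>0$, we write $\P_B:=\P(\,\cdot\cap B)/\P(B)$, and $\E_B$ and $\Var_B$ for expectation and variance under $\P_B$.

We regard $\P_B$ as a measure on all of $\Omega$. Thus $\E_B[X|\G]$ is a $\G$-measurable function on $\Omega$, which for bounded $X$ we take to be bounded by $\|X\|_\infty$. Its restriction to $B$ is the conditional expectation given the trace of $\G$ on $B$, the object used in~\cite{PST26}.

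We use two textbook facts (see, for instance, Williams~\cite{Wi91} for background). First, conditional expectation is an orthogonal projection in $L_2$. In particular, it is self-adjoint and gives the best measurable approximation in mean square. Second, \emph{Bayes' rule} holds:
\begin{equation}\label{eq:bayes}
\P(B|\G)\,\E_B[X|\G]=\E[X\ind{B}|\G].
\end{equation}
Indeed, both sides are $\G$-measurable and have $\P$-integral $\E[X\ind{B\cap G}]$ over every $G\in\G$. Relations between random variables are understood almost surely.

\boldmath
\subsection{$(\delta,\epsilon)$-common knowledge}
\unboldmath

The following is~\cite[Definition~4.10]{PST26}, with its two requirements written out.

\begin{definition}(Pawlowitsch, Schrott, Toneian)
Let $B$ be an event with $\P(B)>0$ and let $\delta,\epsilon\ge0$. A bounded random variable $V$ is \emph{$(\delta,\epsilon)$-common knowledge on $B$} if, for each $i\in\{1,2\}$,
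\begin{itemize}
\item[(a)] some $G_i\in\G_i$ satisfies $\P(B\triangle G_i)\le\delta\,\P(B)$, and
\item[(b)] $\E_B[\Var_B(V|\G_i)]=\E_B\big[(V-\E_B[V|\G_i])^2\big]\le\epsilon$.
\end{itemize}
\end{definition}

\boldmath
\section{Agreement under $(\delta,\epsilon)$-common knowledge of a random variable}
\unboldmath

This section proves the main result, relates the proof to its predecessors, and shows that the constants are optimal.

\subsection{The agreement theorem}

\begin{theorem}\label{theo:main}
Let $X\in L_\infty(\Omega)$ and $M:=\|X\|_\infty$, let $B$ be an event with $\P(B)>0$, and let $\delta,\epsilon\ge0$. Write
\[
Y_i:=\E[X|\G_i]\qquad\text{and}\qquad Z_i:=\E_B[X|\G_i].
\]
If $Z_1$ and $Z_2$ are $(\delta,\epsilon)$-common knowledge on $B$, then
\[
\E_B[(Y_1-Y_2)^2]\le 8\,\delta M^2+2\sqrt{\epsilon}\,M .
\]
\end{theorem}

\begin{proof}
Put $p_i:=\P(B|\G_i)$ and $p:=\min(p_1,p_2)$. By Bayes' rule~\eqref{eq:bayes}, $Y_i=p_iZ_i+\E[X\ind{B^\complement}|\G_i]$, so
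\[
|Y_i-pZ_i|\le(p_i-p)M+(1-p_i)M=(1-p)M .
\]
Hence $|Y_1-Y_2|\le p\,|Z_1-Z_2|+(1-p)\,2M$, and convexity of the square gives
\begin{equation}\label{eq:pointwise}
(Y_1-Y_2)^2\le(Z_1-Z_2)^2+4M^2(1-p)\le\sum_{i=1}^2\Big(Z_i(Z_i-Z_j)+4M^2(1-p_i)\Big).
\end{equation}
Since $p_i$ is the orthogonal projection of $\ind{B}$ onto the $\G_i$-measurable functions, (a) yields
\begin{equation}\label{eq:delta}
\E_B[1-p_i]=\frac{\E[\ind{B}(\ind{B}-p_i)]}{\P(B)}=\frac{\E[(\ind{B}-p_i)^2]}{\P(B)}\le\frac{\E[(\ind{B}-\ind{G_i})^2]}{\P(B)}\le\delta .
\end{equation}
Since conditional expectations under $\P_B$ are self-adjoint, Cauchy--Schwarz and (b) yield
\begin{equation}\label{eq:epsilon}
\E_B[Z_i(Z_i-Z_j)]=\E_B\big[X\,(Z_i-\E_B[Z_i|\G_j])\big]\le M\sqrt{\epsilon}.
\end{equation}
Taking $\E_B$ in~\eqref{eq:pointwise} and inserting~\eqref{eq:delta} and~\eqref{eq:epsilon} proves the theorem.
\end{proof}

\begin{remark}
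The same bound holds if the \emph{actual} posteriors $Y_1,Y_2$, instead of $Z_1,Z_2$, are assumed to be $(\delta,\epsilon)$-common knowledge on $B$. Indeed, Bayes' rule gives $|Y_i-Z_i|\le2M(1-p_i)$. Together with $|Y_1-Y_2|\le2M$, this implies
\[
(Y_1-Y_2)^2\le(Y_1-Y_2)(Z_1-Z_2)+4M^2\sum_{i=1}^2(1-p_i).
\]
The first term on the right equals $\sum_iY_i(Z_i-Z_j)$, and as in~\eqref{eq:epsilon},
$\E_B[Y_i(Z_i-Z_j)]=\E_B[X(Y_i-\E_B[Y_i|\G_j])]\le M\sqrt{\epsilon}$. The second term is handled by~\eqref{eq:delta}.
\end{remark}

\subsection{Comparison with earlier arguments}

In~\cite{PST26}, the triangle inequality in $L_2(\P_B)$ splits $Y_1-Y_2$ into a middle term $Z_1-Z_2$ and two outer terms $\pm(Y_i-Z_i)$. The middle term is bounded by their Lemma~4.7 and Theorem~4.8. Line~\eqref{eq:epsilon} is a condensed form of that calculation, and the use of self-adjointness and Cauchy--Schwarz at this point is their idea.

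The simplification concerns the outer terms. For these, \cite{PST26} needs
\begin{itemize}
\item the identification of $Z_i$, on $B$, with $\E[X|\sigma(\G_i\cup\{B\})]$, and a description of this enlarged $\sigma$-algebra (Remark~4.11 and Lemma~4.15);
\item the existence of a best approximation to an event within a $\sigma$-algebra (Lemma~3.3);
\item a metric on $\sigma$-algebras, and a bound on the distance from $\G_i$ to its enlargement (Definition~4.12 and Lemma~4.16);
\item Rogge's~\cite{Ro74} inequality, quoted from the literature (Lemma~4.13).
\end{itemize}
None of these is used or reproved above. In fact, the $L_2$-distance between $Y_i$ and $Z_i$ is never estimated. Because~\eqref{eq:pointwise} compares the squared disagreements \emph{before} integration, all that has to be controlled is the average doubt $\E_B[1-p_i]$ about $B$. For the same reason, no cross term between $\delta$ and $\epsilon$ arises.

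The idea of extracting a common weight $p$ from two posteriors has a precedent in the argument for the bound $1-p$ under common $p$-belief (Neeman~\cite{Ne96}; see also~\cite[Lemma~3.16]{PST26}). There, the weight is a constant and the extracted part is the same number for both individuals. In~\eqref{eq:pointwise}, the weight depends on the state, the extracted parts $Z_1$ and $Z_2$ differ, and convexity accounts for the difference.

\subsection{Optimality of the constants}

Suppose that Theorem~\ref{theo:main} holds with a bound $c\,\delta M^2+c'\sqrt{\epsilon}\,M$ for absolute constants $c,c'$. The next two examples, both with $M=1$, show that $c\ge8$ and $c'\ge2$.

\begin{example}\label{ex:delta}
Fix $0<\delta<1/2$ and $L>0$. Give the five states $0,1,2,1',2'$ probabilities proportional to $1-2\delta,\delta,\delta,L,L$. Individual $i$ can tell all states apart, except for $i$ and $i'$. Let $B:=\{0,1,2\}$ and $X:=\ind{B}-\ind{B^\complement}$.

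On $B$ we have $Z_1=Z_2=1$, and (a) holds with $G_i=B\setminus\{i\}$. Thus $Z_1$ and $Z_2$ are $(\delta,0)$-common knowledge on $B$. At state $0$ the actual posteriors agree, whereas at state $i\in\{1,2\}$ they are $Y_j=1$ and $Y_i=(\delta-L)/(\delta+L)$. Therefore,
\[
\E_B[(Y_1-Y_2)^2]=8\delta\Big(\frac{L}{L+\delta}\Big)^2 .
\]
Letting $L\to\infty$ shows that $c\ge8$.
\end{example}

\begin{example}\label{ex:epsilon}
Let $B=\Omega=\{0,\dots,n\}$, so that $Y_i=Z_i$ and (a) holds with $\delta=0$. Let $\P(\{k\})=2^{-n}\binom nk$ and $X(k)=(-1)^k$. Consider the cells $\{m-1,m\}\cap\Omega$ for $0\le m\le n+1$. Those with even $m$ form the partition of individual~1, and those with odd $m$ the partition of individual~2. The posterior on cell $m$ is
\[
(-1)^m\,\frac{\binom nm-\binom n{m-1}}{\binom{n+1}m}=(-1)^m\Big(1-\frac{2m}{n+1}\Big).
\]
State $k$ belongs to the cells $k$ and $k+1$, so at that state
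\[
|Y_1+Y_2|=\frac{2}{n+1}\qquad\text{and}\qquad|Y_1-Y_2|=\frac{4\,|k-n/2|}{n+1}.
\]
Since $-Y_j$ is $\G_j$-measurable, the first identity shows that both posteriors satisfy (b) with $\sqrt{\epsilon}=2/(n+1)$. Since $k$ has mean $n/2$ and variance $n/4$, the second gives
\[
\E[(Y_1-Y_2)^2]=\frac{4n}{(n+1)^2}=\frac{n}{n+1}\cdot2\sqrt{\epsilon}.
\]
Letting $n\to\infty$ shows that $c'\ge2$. It also shows that $\sqrt\epsilon$ cannot be replaced by a higher power of $\epsilon$.
\end{example}

\boldmath
\section{Agreement under $(\delta,\epsilon)$-common knowledge of an event}
\unboldmath

We close with~\cite[Theorem~3.15]{PST26}, which contains the quantitative version of Aumann's theorem as the case where $X$ is an indicator. The proof keeps the outline of~\cite{Ne96} and~\cite{PST26}. The change is that one linear estimate takes the place of the minimization of a quotient in~\cite{PST26}.

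\begin{theorem}(Pawlowitsch, Schrott, Toneian)
Let $X$ be a random variable with values in $[0,1]$, and put $A_i:=\{\E[X|\G_i]\in[a_i,b_i]\}$ and $A:=A_1\cap A_2$. Let $\delta,\epsilon\ge0$ with $3\delta+2\epsilon\le1$. Suppose that an event $B$ with $\P(B)>0$ satisfies \textup{(a)} for both individuals, and that $\P(B\setminus A)\le\epsilon\,\P(B)$. Then there are $q_i\in[a_i,b_i]$ with
\[
|q_1-q_2|\le\frac{2\delta+\epsilon}{1+\delta}.
\]
\end{theorem}

\begin{proof}
Put $C_i:=A_i\cap G_i\in\G_i$, $C:=C_1\cap C_2$, and $r:=(1-\delta-\epsilon)/(1+\delta)\ge1/2$. By (a), we have $2\P(B\cap G_i)\ge\P(G_i)+(1-\delta)\P(B)$ and $0<\P(G_i)\le(1+\delta)\P(B)$. Hence,
\begin{align*}
2\P(C)&\ge2\P(B\cap G_i)-2\P(B\setminus G_j)-2\P(B\setminus A)\\
&\ge\P(G_i)+(1-3\delta-2\epsilon)\P(B)\ge2r\,\P(G_i).
\end{align*}
Thus $\P(C)>0$ and $\P(C)\ge r\,\P(C_i)$, so $\P_{C_i}-r\,\P_C$ is a nonnegative measure of mass $1-r$. Both numbers $q_i:=\E_{C_i}[X]$ therefore lie in the interval $r\,\E_C[X]+[0,1-r]$, whose length is $(2\delta+\epsilon)/(1+\delta)$. Finally, $q_i=\E_{C_i}[\E[X|\G_i]]\in[a_i,b_i]$, because $C_i\in\G_i$ and $C_i\subseteq A_i$.
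\end{proof}

\end{document}
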